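\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}
\title{Points of Low Degree on Fermat Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper proves a lower bound for the degree of a non-trivial algebraic point on the Fermat curve of prime exponent $p$, in terms of the Mordell--Weil ranks of its cyclic quotients. If a positive proportion of the quotients have rank one, as is expected, the bound is linear in $p$, which is the best possible order. The argument builds on the work of Gross--Rohrlich \cite{GR} on the Jacobian of the Fermat curve, and on the work of McCallum \cite{Mc} on the method of Chabauty and Coleman at the prime of bad reduction.

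We begin with the precise statements, then discuss what they leave open and what was known before, and finally outline the proof.

\subsection{Degree of a point on the Fermat curve}

Let $p\geq 5$ be a prime, and let $F$ be the projective curve over $\QQ$ with affine equation
$$x^p+y^p=1.$$
Fix a primitive sixth root of unity $\rho$. The five points
$$
Q_0=(0,1),\quad Q_1=(1,0),\quad Q_\infty=(1:-1:0),\quad Q_\pm=(\rho^{\pm1},\rho^{\mp1})
$$
are called \emph{trivial}, and all other points of $F(\overline\QQ)$ are called \emph{non-trivial}. The \emph{degree} of a point is the degree of its field of definition over $\QQ$.

The trivial points lie on the line $x+y=1$. For $p\geq 11$ this line also meets $F$ in non-trivial points, which have degree at most $p-5$. Debarre--Klassen \cite{DK} proved that $F$ has only finitely many points of degree at most $p-2$ when $p\geq7$, and the conjecture named after them predicts that all of these lie on the line. The non-trivial points on the line are expected to form one Galois orbit. Thus the least degree of a non-trivial point should be $p-5$ or $p-7$.

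For $\tau\in\FF_p\setminus\{0,1\}$, choose positive integers $a\equiv\tau$ and $b\equiv1-\tau$ modulo $p$. The \emph{Fermat quotient} $C_\tau$ is the smooth projective model of
$$v^p=u^a(1-u)^b.$$
It has genus $(p-1)/2$, and there is a morphism
$$\pi_\tau:F\longrightarrow C_\tau,\qquad (x,y)\longmapsto (x^p,x^ay^b).$$
Let $J_\tau$ be its Jacobian. For a point $P\in F(\overline\QQ)$ with conjugates $P_1,\dots,P_d$, put
$$[P]_\tau=\text{the class of }\ \sum_{i=1}^d\big(\pi_\tau(P_i)-\pi_\tau(Q_0)\big)\ \text{ in } J_\tau(\QQ).$$
Gross--Rohrlich \cite{GR} showed that $[Q_+]_\tau$ has infinite order apart from a bounded number of $\tau$. Our main theorem says that a non-trivial point of low degree would raise the rank of almost every quotient once more.

\begin{thm}[independence]\label{main}
Let $P\in F(\overline\QQ)$ be a non-trivial point of degree $d\leq p/13$. Then $[P]_\tau$ and $[Q_+]_\tau$ are linearly independent over $\ZZ$ for all but at most $6d+240$ values of $\tau$.
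\end{thm}

\begin{cor}[degree bound]\label{bound}
Let $R_p$ be the number of $\tau\in\FF_p\setminus\{0,1\}$ for which $J_\tau(\QQ)$ has rank at most one. Then every non-trivial point of $F$ has degree at least
$$\min\Big\{\frac{R_p}{6}-40,\ \frac{p}{13}\Big\}.$$
\end{cor}

The $L$-function of $J_\tau$ is that of a Jacobi sum Hecke character, and its sign was computed in \cite{GR}. The usual heuristic for such a family is that the two signs occur equally often, and that the rank is almost always as small as the sign and the known points permit. This predicts $R_p\sim p/2$. In that case Corollary \ref{bound} says that, for large $p$, the Fermat equation of exponent $p$ has only trivial solutions in \emph{every} number field of degree less than $p/13$. Any estimate $R_p\gg p$ gives the same statement with another constant.

We do not settle the Debarre--Klassen conjecture. Theorem \ref{main} and Corollary \ref{bound} are unconditional, but we prove no lower bound for $R_p$, so their application to the Fermat equation is conditional. Even the expected value of $R_p$ leaves a factor $13$ between our bound and the conjectured one.

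\subsection{The case of a single quotient}

A bound of order $\sqrt p$ needs only one quotient of rank one. Consider the lattice and the norm
$$
\Lambda_\tau=\{(r,s)\in\ZZ^2: r\equiv\tau(r+s)\bmod p\},\qquad
\|(r,s)\|=\max\{|r|,|s|,|r+s|\}.
$$
Let $\gamma(\tau)$ be the least norm of a nonzero vector of $\Lambda_\tau$. Following the terminology for the reduction of $C_\tau$ (cf. \cite{MT}), call $\tau$ \emph{wild} if
$$\tau^p+(1-\tau)^p\not\equiv1 \pmod{p^2}.$$
The condition does not depend on the lift of $\tau$ to $\ZZ$.

\begin{thm}\label{single}
Assume that $\tau$ is wild and that $J_\tau(\QQ)$ has rank at most one. Then every non-trivial point of $F$ has degree at least $\gamma(\tau)/4-2$.
\end{thm}

The values of $\tau$ that are not wild are zeros of $\sum_{i=1}^{p-1}X^i/i$, so there are $O(p^{2/3})$ of them by Heath-Brown \cite{HB}. At most $3n(n+1)/2$ values satisfy $\gamma(\tau)\leq n$. Hence, for large $p$, the theorem gives a bound $\gg\sqrt p$ as soon as one quotient, out of an explicit $99$ percent of them, has rank one.

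\subsection{Small exponents and other related results}

Points of degree one are covered by the theorem of Wiles \cite{Wi}. In higher degree, Gross--Rohrlich \cite{GR} determined the points of degree at most $(p-1)/2$ for $p=5,7,11$. Klassen--Tzermias \cite{KT} and Tzermias \cite{Tz} went further for $p=5$ and $p=7$, and McCallum--Tzermias \cite{MT} treated quadratic points for $p=19$. See Khawaja \cite{Kh} for recent work on small exponents. These results for prime exponents use a quotient with \emph{finite} Mordell--Weil group, and the class $[Q_+]_\tau$ rules this out for all but boundedly many $\tau$.

The work closest to ours is McCallum \cite{Mc}. He applied the method of Coleman \cite{Co} to $C_\tau$ at the prime $p$, and bounded the number of rational points of $F$ under a condition on the class group of $\QQ(\mu_p)$. Our formula for the abelian integrals, Proposition \ref{formula}, is a version of his computation. The use of power sums to control a divisor inside a residue disc is standard in Chabauty's method for symmetric powers; see Siksek \cite{Si}. The new step here is to let the quotient vary, and to treat $\tau$ as an algebraic variable.

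There is also a large literature on the Fermat equation over a \emph{fixed} number field as $p\to\infty$. The modular method is used in Freitas--Siksek \cite{FS} and, more recently, in \cite{AF}. Over a fixed field the asymptotic statement also follows from the $abc$ conjecture, of which OpenAI has announced a proof (see \cite[\S5]{HT}). In those statements the threshold for $p$ depends on the field. Here the field is arbitrary and its degree may grow linearly with $p$. We use neither modularity nor $abc$, and we impose no regularity condition on $p$.

\subsection{Idea of proof}

We compare the $p$-adic logarithms of the two classes. Let $Z$ be the sum of the conjugates of $P$, and let $G=Q_++Q_-$.

\subsubsection*{Abelian integrals}

The regular differentials of $C_\tau$ are integrands of beta functions. Repeated integration by parts converges $p$-adically, and shows that their integrals are congruent modulo the maximal ideal to the rational functions
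$$\frac{x^r(1-x)^s}{(r+s)(\tau-x)^p}.$$
This holds at every point whose coordinate $x$ does not reduce to $\tau$.

\subsubsection*{General reduction}

These functions have degree $p$. However, their span contains one function of degree $3$ and one of degree $5$, both given by formulas that are rational in $\tau$. Evaluating them on $Z$ and $G$ gives a $2\times2$ determinant, which is a rational function of $\tau$ of degree $O(d)$. If some conjugate of $P$ does not reduce to a trivial point, the determinant has a pole there. It is then nonzero, and vanishes at only $O(d)$ values of $\tau$.

\subsubsection*{Degenerate reduction}

If every conjugate of $P$ reduces to a trivial point, the leading terms carry no information. We subtract them and compute the next term, which involves power sums of local parameters at the five trivial points. As a function of $(r,s)$, the contribution of $Q_0,Q_1,Q_\infty$ is supported near the boundary of a triangle, while that of $Q_\pm$ is a polynomial in $r+s$ times a root of unity. Counting lattice points in the triangle separates the two.

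\subsection{Notations and conventions}

Fix an embedding $\overline\QQ\to\CC_p$. Let $O$ be the valuation ring of $\CC_p$, let $k$ be its residue field, and normalize the valuation by $\ord(p)=1$. A bar denotes reduction to $k$, except that we keep the letter $\rho$ for $\bar\rho$.

For $P'\in F(\CC_p)$, write $\bar x(P')\in\PP^1(k)$ for the reduction of its $x$-coordinate. If it is finite, then $y(P')$ reduces to $1-\bar x(P')$. The trivial points reduce to the five distinct elements of
$$\Sigma=\{0,1,\infty,\rho,\rho^{-1}\}.$$
For a pair of integers $(r,s)$ we always write
$$m=r+s,\qquad t=p-r-s.$$
Functions on points are extended to divisors by linearity.

From \S\ref{sec general} on, $P$ is a non-trivial point of degree $d\leq p/13$, and $Z$ and $G$ are as above. We say that $P$ has \emph{degenerate reduction} if $\bar x(P')\in\Sigma$ for every conjugate $P'$ of $P$, and \emph{general reduction} otherwise.

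\section{Abelian integrals}

In this section we compute the $p$-adic logarithm on $C_\tau$ outside one residue class.

\subsection{Differentials and lattice points}

The lattice $\Lambda_\tau=\ZZ(a,b)+p\ZZ^2$ has index $p$ in $\ZZ^2$. For $(r,s)\in\Lambda_\tau$, the monomial $x^ry^s$ is a rational function on $C_\tau$. Define
$$S_\tau=\{(r,s)\in\Lambda_\tau: r,s,t>0\}.$$

\begin{lem}\label{lattice}
\begin{enumerate}[(1)]
\item The set $S_\tau$ has $(p-1)/2$ elements, and each of $r,s,t$ takes distinct values on it.
\item The lattice $\Lambda_\tau$ has a basis of vectors of norm at most $4p/(3\gamma(\tau))$. In particular, $\gamma(\tau)^2\leq 4p/3$.
\item For $1\leq n<p$, at most $3n(n+1)/2$ values of $\tau$ satisfy $\gamma(\tau)\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
A class of $\Lambda_\tau/p\ZZ^2$ is determined by any one of $r,s,r+s$ modulo $p$. Each of the $p-1$ nonzero classes has a unique representative with $0<r,s<p$, and it has $r+s\neq p$. The involution $(r,s)\mapsto(p-r,p-s)$ exchanges the conditions $r+s<p$ and $r+s>p$. This gives (1).

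The unit ball of our norm has area $3$. By Minkowski's second theorem, the second minimum $\gamma'$ of $\Lambda_\tau$ is at most $4p/(3\gamma(\tau))$. Let $e_1,e'$ be independent vectors of norms $\gamma(\tau),\gamma'$. If they span a sublattice of index $n\geq2$, then $e_1$ is completed to a basis by a vector $e'/n+\theta e_1$ with $|\theta|\leq1/2$, whose norm is again at most $\gamma'$. This gives (2).

There are $3n(n+1)$ nonzero vectors in $\ZZ^2$ of norm at most $n$. They come in opposite pairs, and each pair lies in at most one $\Lambda_\tau$. This gives (3).
\end{proof}

For $(r,s)\in S_\tau$, consider the differential
\begin{equation}\label{omega}
\omega_{r,s}=x^{r-1}y^{s-p}\,dx=-x^{r-p}y^{s-1}\,dy=-(1/x)^{t-1}(y/x)^{s-p}\,d(1/x).
\end{equation}
The three expressions show that it is regular on $F$. In terms of $u=x^p$,
$$\omega_{r,s}=\frac{x^ry^s\,du}{p\,u(1-u)},$$
so it is the pull-back of a regular differential on $C_\tau$.

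\subsection{The logarithm}

For a smooth projective curve over $\CC_p$, the \emph{abelian integral} of a regular differential between two points is obtained by pairing the differential with the $p$-adic logarithm of their difference in the Jacobian. It is compatible with morphisms of curves. We need one standard property (cf. \cite[\S3]{KRZ}): on an analytic open subset isomorphic to an open disc, the abelian integral is an analytic primitive of the differential.

For $(r,s)\in S_\tau$ and $P'\in F(\CC_p)$, put
$$\lambda_{r,s}(P')=\int_{Q_0}^{P'}\omega_{r,s},\qquad
\lambda_\tau(P')=\big(\lambda_{r,s}(P')\big)_{(r,s)\in S_\tau}.$$
The vectors $\lambda_\tau(Z)$ and $\lambda_\tau(G)$ are the images of $[P]_\tau$ and $[Q_+]_\tau$ under a homomorphism $J_\tau(\QQ)\to\CC_p^{S_\tau}$. To prove that the two classes are independent over $\ZZ$, it is therefore enough to prove that the two vectors are independent over $\CC_p$.

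\begin{lem}\label{disc}
Let $\xi\in\PP^1(k)$ be different from $\tau$. The set of points of $C_\tau$ at which $u$ reduces to $\xi$ is an open disc.
\end{lem}

\begin{proof}
Choose $(r,s)\in\Lambda_\tau\setminus p\ZZ^2$. If $\xi$ is $0$, $1$ or $\infty$, choose it so that $r=1$, $s=1$ or $r+s=-1$ respectively. Put $h(u)=u^r(1-u)^s$. Then $C_\tau$ is the cover of the $u$-line obtained by adjoining the $p$-th root $v'=x^ry^s$ of $h$.

The reduction of $h$ is finite and \'etale at $\xi$. For $\xi\in\{0,1,\infty\}$ it has a simple zero there. For other $\xi$, its logarithmic derivative $m(\tau-u)/(u(1-u))$ does not vanish at $\xi$. Hence $h$ maps the residue disc of $\xi$ isomorphically onto a disc $\{|h-c|<1\}$ with $c\in O$. The set in question is thus
$$\{v':|v'^p-c|<1\}=\{v':|v'-c^{1/p}|<1\}.\qedhere$$
\end{proof}

\begin{prop}\label{formula}
Let $(r,s)\in S_\tau$, and let $P'\in F(\CC_p)$ satisfy $\bar x(P')\neq\tau$. Then $\lambda_{r,s}(P')$ lies in $O$, and its reduction is the value at $\bar x(P')$ of
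$$\phi_{r,s}(X)=\frac{X^r(1-X)^s}{m\,(\tau-X)^p}\in k(X).$$
Moreover, $\lambda_{r,s}$ vanishes at $Q_0,Q_1,Q_\infty$.
\end{prop}

\begin{proof}
Put $w=(r-mu)^{-1}$. As $m$ is a $p$-adic unit, the closed disc $|w|\leq1$ is the complement of the residue class of $\tau$ in the $u$-line. Note that $u=x^p$ reduces to $\tau$ exactly when $x$ does. For an analytic function $H$ of $u$,
$$d(x^ry^sH)=\Big((r-mu)H+p\,u(1-u)\frac{dH}{du}\Big)\,\omega_{r,s}.$$
The bracket equals $1$ if and only if
$$H=w-\frac pm\,w(rw-1)(sw+1)\frac{dH}{dw}.$$
The right-hand side is a contraction of the Tate algebra $\ZZ_p\langle w\rangle$. So there is a solution
$$H\in w\big(1+p\,\ZZ_p\langle w\rangle\big).$$
Since $r+s<p$, the function $x^ry^sw$ vanishes above $u=\infty$. Thus $x^ry^sH$ is an analytic primitive of $\omega_{r,s}$ on the part of $C_\tau$ above $|w|\leq1$.

View $\lambda_{r,s}$ as a function on $C_\tau$. On each disc of Lemma \ref{disc}, the difference $\lambda_{r,s}-x^ry^sH$ is constant. For $\zeta\in\mu_p$, the automorphism $v\mapsto\zeta v$ preserves the disc, fixes $\pi_\tau(Q_0)$, and multiplies $x^ry^s$ by $\zeta^m$. It therefore multiplies both terms of the difference by $\zeta^m$, which forces the constant to be zero. We obtain
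$$\lambda_{r,s}=x^ry^sH=\frac{x^ry^s}{r-mx^p}\cdot\frac Hw,$$
and all the assertions follow from this identity.
\end{proof}

\section{General reduction}\label{sec general}

In this section we assume that $P$ has general reduction. Here the reductions of the logarithms are enough.

For $\xi\in k\setminus\{0,1\}$, let $n_\xi$ be the number of conjugates $P'$ of $P$ with $\bar x(P')=\xi$. By assumption there is an element $\xi_0\notin\Sigma$ with $0<n_{\xi_0}\leq d<p$. Let $\Xi$ be the set consisting of $\rho^{\pm1}$ and all $\xi$ with $n_\xi>0$. It has at most $d+2$ elements.

Suppose that $\tau\notin\Xi$, and that $\lambda_\tau(Z)$ and $\lambda_\tau(G)$ are dependent. Scale the relation so that its coefficients are integral and one of them is a unit. Proposition \ref{formula} then gives $(\alpha,\beta)\in k^2\setminus\{0\}$ such that
\begin{equation}\label{relation}
\alpha\sum_\xi n_\xi\,\phi(\xi)+\beta\big(\phi(\rho)+\phi(\rho^{-1})\big)=0
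\end{equation}
for every $\phi$ in the $k$-span $V_\tau$ of the functions $\phi_{r,s}$. The conjugates reducing to $0,1,\infty$ do not appear, because every $\phi$ vanishes there.

\subsection{Functions of small degree}

\begin{lem}\label{small}
The space $V_\tau$ contains the two functions
$$\frac{X(1-X)}{(\tau-X)^3},\qquad
\frac{X(1-X)(1-2X)}{(\tau-X)^4}+\frac{3X^2(1-X)^2}{(\tau-X)^5}.$$
\end{lem}

\begin{proof}
Let $N$ be the span of the polynomials $X^r(1-X)^s$ for $(r,s)\in S_\tau$, so that $V_\tau=(\tau-X)^{-p}N$. The derivation
$$D=\frac{X(1-X)}{\tau-X}\frac d{dX}$$
multiplies $X^r(1-X)^s$ by $m$, and kills $(\tau-X)^p$. Hence it preserves both $N$ and $V_\tau$. The eigenvalues $m$ are distinct by Lemma \ref{lattice}(1), so $\dim N=(p-1)/2$.

A nonzero $f\in N$ has degree at most $p-1$ and is divisible by $X(1-X)$. Its order of vanishing $n$ at $\tau$ is therefore at most $p-3$. If $n>0$, then $Df$ has order exactly $n-2$. As $N$ consists of polynomials, iterating $D$ shows that $n$ is even.

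The number of distinct orders occurring in $N$ equals $\dim N$. So each of $0,2,\dots,p-3$ occurs. An element of order $p-3$ is a scalar multiple of $X(1-X)(\tau-X)^{p-3}$. This gives the first function, and applying $D$ gives the second.
\end{proof}

\subsection{Variation of the quotient}

\begin{prop}\label{general many}
The vectors $\lambda_\tau(Z)$ and $\lambda_\tau(G)$ are independent for all but at most $6d+11$ values of $\tau$.
\end{prop}

\begin{proof}
Define rational functions of a variable $T$ by
\begin{align*}
A_Z(T)&=\sum_\xi n_\xi\frac{\xi(1-\xi)}{(T-\xi)^3},\\
B_Z(T)&=\sum_\xi n_\xi\left(\frac{\xi(1-\xi)(1-2\xi)}{(T-\xi)^4}+\frac{3\xi^2(1-\xi)^2}{(T-\xi)^5}\right).
\end{align*}
Define $A_G,B_G$ by the same formulas, with $\xi$ running over $\rho^{\pm1}$ and all multiplicities equal to one. None of the four functions depends on $\tau$. Put
$$W=A_ZB_G-B_ZA_G.$$
If $\tau\notin\Xi$ and the two vectors are dependent, then (\ref{relation}) and Lemma \ref{small} give $W(\tau)=0$.

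We claim that $W\neq0$. Since $\rho(1-\rho)=1$,
$$A_G(T)=\frac{1}{(T-\rho)^3}+\frac1{(T-\rho^{-1})^3}=\frac{(T+1)(T-2)(2T-1)}{(T^2-T+1)^3}.$$
Its finite zeros are simple. At $\xi_0$, the function $B_Z$ has a pole of order exactly $5$, so $B_ZA_G$ has a pole of order at least $4$. The pole of $A_ZB_G$ at $\xi_0$ has order at most $3$. This proves the claim.

The poles of $W$ have order at most $8$ at $\rho^{\pm1}$, and at most $5$ at the other points of $\Xi$. There are no further poles, and $W$ vanishes to order at least $7$ at infinity. Hence $W$ has at most $5d+9$ finite zeros. Together with the elements of $\Xi$, this excludes at most $6d+11$ values of $\tau$.
\end{proof}

\subsection{A fixed quotient}

\begin{prop}\label{general one}
If $\tau\notin\Xi$ and $\gamma(\tau)\geq4d+9$, then $\lambda_\tau(Z)$ and $\lambda_\tau(G)$ are independent.
\end{prop}

\begin{proof}
For $\xi\in\Xi$, let $\chi_\xi(r,s)=\xi^r(1-\xi)^s$. These characters of $\Lambda_\tau$ are distinct, since $\chi_\xi(p,0)=\xi^p$. If the vectors are dependent, (\ref{relation}) gives
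$$\sum_{\xi\in\Xi}c_\xi\,\chi_\xi=0\quad\text{on }S_\tau.$$
The coefficients $c_\xi\in k$ are not all zero: if $\alpha\neq0$ then $c_{\xi_0}\neq0$, and otherwise $c_\rho\neq0$.

Take a basis $e_1,e_2$ as in Lemma \ref{lattice}(2). Choose $e_0\in\Lambda_\tau$ within distance $4p/(3\gamma(\tau))$ of $(p/3,p/3)$. For $i,j\geq0$ with $i+j\leq d+1$, the distance from $e_0+ie_1+je_2$ to $(p/3,p/3)$ is at most
$$(d+2)\frac{4p}{3\gamma(\tau)}<\frac p3.$$
So this point lies in $S_\tau$. It follows that
$$\sum_{\xi\in\Xi}c_\xi\,\chi_\xi(e_0)\,f\big(\chi_\xi(e_1),\chi_\xi(e_2)\big)=0$$
for every polynomial $f$ of total degree at most $d+1$. The points $(\chi_\xi(e_1),\chi_\xi(e_2))$ are distinct, and there are at most $d+2$ of them. We can choose $f$ to vanish at all of them except any prescribed one. Then every $c_\xi$ is zero, a contradiction.
\end{proof}

\section{Degenerate reduction}

In this section we assume that $P$ has degenerate reduction. We expand the logarithms around the trivial points and isolate the first term that distinguishes $Z$ from a sum of trivial points.

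\subsection{Expansions at the trivial points}

Choose a local parameter $z$ at each trivial point as follows:
$$z=x\ \text{ at }Q_0,\qquad z=y\ \text{ at }Q_1,\qquad z=1/x\ \text{ at }Q_\infty,\qquad x=\rho^{\pm1}e^z\ \text{ at }Q_\pm.$$
The binomial series $(1+q)^{1/p}$ converges for $\ord(q)>p/(p-1)$. Hence the formulas
$$y=(1-z^p)^{1/p},\qquad x=(1-z^p)^{1/p},\qquad y/x=-(1-z^p)^{1/p},$$
$$y=\rho^{\mp1}\big(1-\rho^{\pm2p}(e^{pz}-1)\big)^{1/p}$$
identify the open disc $\ord(z)>1/(p-1)$ with a neighborhood $U_Q$ of the corresponding trivial point $Q$.

\begin{lem}\label{inside}
Every conjugate $P'$ of $P$ lies in one of the discs $U_Q$, and $1/d\leq\ord(z(P'))<\infty$.
\end{lem}

\begin{proof}
Let $Q$ be the trivial point with the same reduction as $P'$, and put $L=\QQ_p(P',\rho)$. The ramification index of $L$ is at most $d$, which is less than $p-1$. So $z(P')$ is defined, lies in $L$, and has valuation at least $1/d$.

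The point $P'$ and the point of $U_Q$ with parameter $z(P')$ are both defined over $L$. They differ by multiplication of one coordinate by a $p$-th root of unity. As $L$ has no such root other than $1$, they are equal. Finally $z(P')\neq0$, since $P'$ is non-trivial.
\end{proof}

Assume from now on that $\tau\neq\rho^{\pm1}$ in $k$. Since $\tau^p=\tau$, the two elements
$$\kappa_\pm=\rho^{\pm p}(\tau-\rho^{\pm p})\in k$$
are nonzero. For $(r,s)\in S_\tau$, write the expansion of the logarithm on $U_Q$ as
$$\lambda_{r,s}=\sum_{j\geq0}c_{Q,j}(r,s)\frac{z^j}{j!}.$$
We say that the points $Q_0,Q_1,Q_\infty$ \emph{correspond} to the coordinates $r,s,t$ respectively.

\begin{lem}\label{coefficients}
All the coefficients $c_{Q,j}(r,s)$ lie in $O$.
\begin{enumerate}[(1)]
\item Let $Q\in\{Q_0,Q_1,Q_\infty\}$ and $0\leq j<p$. Then $c_{Q,j}(r,s)$ is a unit if the coordinate corresponding to $Q$ equals $j$, and is zero otherwise.
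\item For all $j\geq0$,
$$\overline{c_{Q_\pm,j}(r,s)}=\rho^{\pm(r-s+p)}(m\kappa_\pm)^{j-1}.$$
\end{enumerate}
\end{lem}

\begin{proof}
The case $j=0$ is Proposition \ref{formula}. For $j\geq1$, the coefficient is the value at $Q$ of $(d/dz)^{j-1}(\omega_{r,s}/dz)$.

At $Q_0$, we have $dy/dz=-x^{p-1}/y^{p-1}$. So $d/dz$ preserves the ring $\ZZ[x,y^{\pm1}]$, which contains $\omega_{r,s}/dz$. This gives integrality. Assertion (1) holds because $\omega_{r,s}/dz=z^{r-1}(1+O(z^p))$. The points $Q_1$ and $Q_\infty$ are treated in the same way, using the other expressions in (\ref{omega}).

At $Q_\pm$, we have
$$\frac{dx}{dz}=x,\qquad \frac{dy}{dz}=-\frac{x^p}{y^p}\,y,\qquad \frac{\omega_{r,s}}{dz}=x^ry^{s-p}.$$
Thus $d/dz$ preserves $\ZZ[x^{\pm1},y^{\pm1}]$, and modulo $p$ it kills $x^p$ and $y^p$. Therefore
$$\Big(\frac d{dz}\Big)^{j-1}\big(x^ry^{s-p}\big)\equiv\Big(r-s\frac{x^p}{y^p}\Big)^{j-1}x^ry^{s-p}\pmod p.$$
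The function $r-sx^p/y^p=(r-mx^p)/y^p$ reduces to $m\kappa_\pm$ at $Q_\pm$. This proves (2).
\end{proof}

\subsection{The leading term}

Let $\sigma_{Q,j}$ be the sum of $z(P')^j$ over the conjugates $P'$ of $P$ lying in $U_Q$. In particular, $\sigma_{Q,0}$ is the number of these conjugates.

\begin{lem}\label{power sums}
If $\sigma_{Q,0}>0$, then for every $j>d$,
$$|\sigma_{Q,j}/j!|<\max_{1\leq i\leq d}|\sigma_{Q,i}|.$$
\end{lem}

\begin{proof}
Let $z_1,\dots,z_n$ be the parameters of the conjugates in $U_Q$, and put $\theta=\min_l\ord(z_l)$. Then $n\leq d<p$, and $1/d\leq\theta<\infty$ by Lemma \ref{inside}.

Suppose that $\ord(\sigma_{Q,i})>i\theta$ for all $1\leq i\leq n$. By Newton's identities, the $i$-th elementary symmetric function of the $z_l$ satisfies the same inequality. Then every $z_l$ has valuation greater than $\theta$, which is false. So $\ord(\sigma_{Q,i})\leq d\theta$ for some $1\leq i\leq d$.

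It remains to check that $(j-d)\theta>\ord(j!)$ for $j>d$. This is clear for $j<p$. For $j\geq p$,
$$(j-d)\theta\geq\frac j{2d}>\frac j{p-1}>\ord(j!).\qedhere$$
\end{proof}

Among the numbers $\sigma_{Q,j}$ with $Q$ trivial and $1\leq j\leq d$, let $\varpi$ be one of largest absolute value. It is nonzero by the lemma. Put
$$b_{Q,j}=\overline{\sigma_{Q,j}/(j!\,\varpi)}\in k,\qquad 1\leq j\leq d.$$
These elements are not all zero, and they do not depend on $\tau$. Consider the vector
\begin{equation}\label{delta}
\delta_\tau=\varpi^{-1}\big(\lambda_\tau(Z)-\sigma_{Q_+,0}\,\lambda_\tau(Q_+)-\sigma_{Q_-,0}\,\lambda_\tau(Q_-)\big).
\end{equation}
By Lemmas \ref{coefficients} and \ref{power sums}, its entries lie in $O$, and
\begin{equation}\label{leading}
\overline{\delta_\tau}(r,s)=\sum_Q\sum_{j=1}^d b_{Q,j}\,\overline{c_{Q,j}(r,s)}.
\end{equation}

Fix a pair $(Q^*,j^*)$ with $b_{Q^*,j^*}\neq0$. If $Q^*=Q_\pm$, we say that every $\tau$ \emph{detects} this pair. Otherwise, we say that $\tau$ detects it if $S_\tau$ has an element for which the coordinate corresponding to $Q^*$ equals $j^*$, and the other two of $r,s,t$ exceed $d$.

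\begin{lem}\label{detect}
All but at most $3d$ values of $\tau$ detect $(Q^*,j^*)$. Every $\tau$ with $\gamma(\tau)>2d$ detects it.
\end{lem}

\begin{proof}
We may assume that $Q^*\neq Q_\pm$. The three remaining cases differ by a permutation of the entries of $(r,s,-r-s)$, which preserves the norm. So take $Q^*=Q_0$.

For each $\tau$ there is a unique $s$ with $0<s<p$ and $(j^*,s)\in\Lambda_\tau$, and distinct values of $\tau$ give distinct values of $s$. Detection fails only if $s\leq d$ or $s\geq p-j^*-d$. There are at most $3d$ such $s$. In these two cases, $(j^*,s)$ or $(j^*,s-p)$ respectively is a nonzero vector of $\Lambda_\tau$ of norm at most $2d$.
\end{proof}

\subsection{Separation of the terms}

Let $S_\tau^\circ$ be the subset of $S_\tau$ on which $r,s,t>d$. The points $Q_0,Q_1,Q_\infty$ contribute nothing to (\ref{leading}) on this subset. The next lemma deals with the two other points.

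\begin{lem}\label{separation}
Assume that $\gamma(\tau)\geq13$. Let $E_+,E_-$ be polynomials over $k$ of degree at most $d$ such that
$$\rho^{r-s}E_+(m)+\rho^{s-r}E_-(m)=0,\qquad\forall\,(r,s)\in S_\tau^\circ.$$
Then $E_+=E_-=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lattice}(2), the assumption implies $p\geq127$. By Lemma \ref{lattice}(1), the values of $m$ on $S_\tau^\circ$ are distinct in $k$, and
$$|S_\tau^\circ|\geq\frac{p-1}2-3d>3d.$$
Hence $r-s$ lies in a single class $\epsilon\in\ZZ/3\ZZ$ for more than $d$ elements of $S_\tau^\circ$. As $\rho^2$ has order three, this gives $E_-=-\rho^{2\epsilon}E_+$. Then $E_+(m)=0$ at every element of $S_\tau^\circ$ with $r-s\not\equiv\epsilon \pmod 3$. It is enough to find more than $d$ such elements.

The homomorphism $(r,s)\mapsto r-s \bmod 3$ is nonzero on $\Lambda_\tau$, because $(p,0)\in\Lambda_\tau$. So it is nonzero on some member $e$ of the basis in Lemma \ref{lattice}(2), and $\|e\|\leq4p/39$. Adding $e$ changes $r,s,t$ by three integers with sum zero, whose negative parts add up to $\|e\|$. By Lemma \ref{lattice}(1), the number of $f\in S_\tau^\circ$ with $f+e\in S_\tau^\circ$ is therefore at least
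$$\frac{p-1}2-3d-\frac{4p}{39}\ \geq\ 2d+\frac p{78}-\frac12\ >\ 2d.$$
Each pair $\{f,f+e\}$ has a member outside the class $\epsilon$, and each element belongs to at most two pairs. This gives more than $d$ elements outside the class $\epsilon$.
\end{proof}

\begin{prop}\label{degenerate}
Assume that $\tau\neq\rho^{\pm1}$, that $\gamma(\tau)\geq13$, and that $\tau$ detects $(Q^*,j^*)$. Then $\lambda_\tau(Z)$ and $\lambda_\tau(G)$ are independent.
\end{prop}

\begin{proof}
By (\ref{delta}), it suffices to show that the reductions of $\delta_\tau$, $\lambda_\tau(Q_+)$ and $\lambda_\tau(Q_-)$ are independent over $k$. Suppose that
\begin{equation}\label{three}
\alpha\,\overline{\delta_\tau}+\beta_+\overline{\lambda_\tau(Q_+)}+\beta_-\overline{\lambda_\tau(Q_-)}=0.
\end{equation}
Define
$$E_\pm(M)=\rho^{\pm p}\kappa_\pm^{-1}\Big(\beta_\pm+\alpha\sum_{j=1}^d b_{Q_\pm,j}\,\kappa_\pm^jM^j\Big).$$
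Evaluate (\ref{three}) at $(r,s)\in S_\tau^\circ$ and multiply by $m$. By (\ref{leading}) and Lemma \ref{coefficients}, the result is
$$\rho^{r-s}E_+(m)+\rho^{s-r}E_-(m)=0.$$
Lemma \ref{separation} gives $E_\pm=0$. Thus $\beta_\pm=0$, and $\alpha\, b_{Q_\pm,j}=0$ for every $j$.

If $Q^*=Q_\pm$, this already shows that $\alpha=0$. Otherwise, evaluate (\ref{three}) at the element of $S_\tau$ supplied by detection. By Lemma \ref{coefficients}(1), the only term that remains is a nonzero multiple of $\alpha\, b_{Q^*,j^*}$. So $\alpha=0$ in this case as well.
\end{proof}

\section{Comparison of the two classes}

We now put the two kinds of reduction together.

\subsubsection*{Many quotients}

Let $P$ be as in Theorem \ref{main}. If $P$ has general reduction, Proposition \ref{general many} leaves at most $6d+11$ exceptional values of $\tau$.

If $P$ has degenerate reduction, Proposition \ref{degenerate} applies outside three sets of $\tau$:
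\begin{enumerate}[(1)]
\item the values $\rho^{\pm1}$, of which there are at most two;
\item the values with $\gamma(\tau)\leq12$, of which there are at most $234$ by Lemma \ref{lattice}(3);
\item the values that do not detect $(Q^*,j^*)$, of which there are at most $3d$ by Lemma \ref{detect}.
\end{enumerate}
In both cases there are at most $6d+240$ exceptions. This proves Theorem \ref{main}.

Every $\tau$ counted by $R_p$ is an exception. Hence a non-trivial point of degree $d$ satisfies either $d>p/13$ or $R_p\leq6d+240$, which is Corollary \ref{bound}.

\subsubsection*{One quotient}

Let $\tau$ be as in Theorem \ref{single}, and suppose that $P$ is a non-trivial point of degree $d<\gamma(\tau)/4-2$. Then $\gamma(\tau)\geq4d+9\geq13$. By Lemma \ref{lattice}(2),
$$p\geq\frac34(4d+9)^2\geq13d,$$
so the last two sections apply to $P$.

We check that no point $P'$ among $Q_\pm$ and the conjugates of $P$ has $\bar x(P')=\tau$. Such a point is defined over an extension of $\QQ_p$ of ramification index less than $p$. If $a\in\ZZ$ lifts $\tau$, then $x(P')-a$ and $y(P')-(1-a)$ would both have valuation greater than $1/p$. The binomial theorem would give
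$$\ord\big(a^p+(1-a)^p-1\big)>1.$$
This is impossible, since $\tau$ is wild.

In particular $\tau\neq\rho^{\pm1}$. If $P$ has general reduction, then $\tau\notin\Xi$, and Proposition \ref{general one} applies. If $P$ has degenerate reduction, then $\tau$ detects $(Q^*,j^*)$ by Lemma \ref{detect}, and Proposition \ref{degenerate} applies. Either way $J_\tau(\QQ)$ has rank at least two, contrary to the assumption. This proves Theorem \ref{single}.

\end{document}
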